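\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
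\newtheorem{remark}[theorem]{Remark}

\title{Stationary large deviations of weakly interacting jump processes: a smooth counterexample and a Sard-type criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct weakly interacting jump processes on a finite state space, with $C^\infty$ and strictly positive rates, whose stationary measures satisfy no large deviation principle. A hitting time of the same system is polynomial along one sequence of system sizes and exponential along another. The finiteness hypothesis of Freidlin--Wentzell theory therefore cannot be dropped. We show that it can be replaced by a Sard-type condition, which holds for all smooth rates on at most four states.
\end{abstract}

\section{Introduction}

Mean-field systems of jump processes are standard models in statistical physics, chemistry and network theory. Their large deviations are usually studied in two steps. One first proves a large deviation principle for the trajectories, and then uses it to describe the stationary measure and the transition times between metastable states. The first step needs no information on the limiting dynamics. The known forms of the second step do, and this paper is about whether that is necessary.

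We consider $n$ particles on $\{1,\dots,q\}$ with empirical measure $\mu_n(t)$, and assume the following throughout.
\begin{enumerate}[(1)]
\item The interaction is \textit{weak}: a particle at $a$ jumps to $b \neq a$ with rate $r(a,b,\mu_n(t))$.
\item The rates are \textit{regular}: each $r(a,b,\cdot)$ is Lipschitz, and is either identically zero or strictly positive.
\item The rates are \textit{irreducible}: the bonds with positive rate form a strongly connected graph.
\end{enumerate}
Then $\mu_n$ has a unique stationary law $\pi_n$. Its trajectories satisfy a large deviation principle \cite{DRW,Kr} with Hamiltonian
\begin{equation} \label{eqn:H}
\cH(\mu,p) = \sum_{a \neq b} \mu(a) r(a,b,\mu)\left[e^{p_b-p_a}-1\right].
\end{equation}
In \cite{Kr} this is derived from uniqueness for the equation $f - \lambda \cH(\cdot,\nabla f) = h$. The stationary measures lead instead to $\cH(\cdot,\nabla J) = 0$, which typically has many solutions. By compactness, $\pi_n$ satisfies a large deviation principle along subsequences. The question is whether all subsequences select the same rate function $J$.

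Freidlin and Wentzell \cite[Chapter 6]{FW} proved this for diffusions, assuming that the limit sets of the drift lie in finitely many equivalence classes. Borkar and Sundaresan \cite{BS} proved it for the present processes under the same hypothesis, and Puhalskii \cite{Pu} has an abstract version for locally finite attractors. The hypothesis is a real restriction, since infinitely many sinks occur generically in open sets of smooth systems \cite{Ne}. On the other hand, no such hypothesis is needed for mean-field Gibbs measures, where the large deviation principle follows from Sanov's theorem.

Our first result, Theorem \ref{theorem:counterexample}, is that the stationary large deviation principle is false in general, even for $C^\infty$ and strictly positive rates. The Arrhenius law fails with it. Our second result, Theorem \ref{theorem:criterion}, locates the obstruction. The principle holds whenever the recurrent set has zero length for the symmetrized quasi-potential. This covers countably many classes, and all smooth rates if $q \leq 4$.

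\smallskip

The counterexample has three parts.
\begin{itemize}
\item A \textit{track} carries a self-similar family of traps. The noise can cross it in polynomial time, but crossing it in time $n^3$ is exponentially unlikely.
\item A \textit{timer} sends the system back to the start of the track. For some $n$ it does so well within time $n^3$. For other $n$ it waits longer than any power of $n$.
\item A \textit{register} makes the example smooth. The track is a series $\sum_j \eps_j g(\lambda^j x)$, and this series has only finitely many derivatives. We let smooth auxiliary variables compute $\lambda^j x$ modulo the period of $g$, in $O(j)$ steps, and feed the result back into $x$.
\end{itemize}
The last part is the main difficulty. Infinitely many computations have to share finitely many variables. Those at fine scales are destroyed by the noise, and they must not disturb the others.

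\smallskip

We next relate this to earlier work. On countable state spaces, Yasodharan and Sundaresan \cite{YS} found examples in which the stationary rate function differs from the quasi-potential; the large deviation principle itself holds there. Oscillation along sparse sequences of scales is familiar from zero-temperature limits of Gibbs measures \cite{ER,CH}, where it concerns weak limits.

The track is modelled on Whitney's function that is not constant on an arc of critical points \cite{Wh}, and on Mather's examples of large quotient Aubry sets \cite{Ma}. Both have finite smoothness. The register uses Bennett's idea of undoing a computation \cite{Be}, and the idea of computing in memory that is already occupied \cite{BCKLS}. Its clock is a Liouville rotation in the spirit of Anosov and Katok \cite{AK}. That smooth dynamics can carry out computations goes back to Moore \cite{Mo}. For the positive result we combine balance equations of the kind used in \cite{Pu} with the disconnectedness condition of Fathi, Figalli and Rifford \cite{FFR}.

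\smallskip

Section \ref{section:prelim} recalls the path-space theory, and Section \ref{section:main} contains the main results. The criterion is proved in Section \ref{section:balance}. The counterexample is constructed in Section \ref{section:construction} and verified in Section \ref{section:verification}. Appendix \ref{appendix:noise} contains the martingale estimates.

\section{Preliminaries} \label{section:prelim}

We write $\cP$ for the simplex of probability measures on $\{1,\dots,q\}$ and $\bT = \bR/\bZ$. All large deviation principles have speed $n$. Positive constants $c,C$ may change from line to line and never depend on $n$.

\subsection{Large deviations on path space}

Let $S(z\,|\,v) = z\log(z/v) - z + v$, and set
\[
\cL(\mu,\dot\mu) = \inf\Big\{ \sum_{a\neq b} S\big(w_{ab} \,|\, \mu(a) r(a,b,\mu)\big) \;\Big|\; w \geq 0,\ \dot\mu(a) = \sum_b (w_{ba}-w_{ab}) \Big\}.
\]
The \textit{action} $I(\gamma)$ of an absolutely continuous path is $\int \cL(\gamma,\dot\gamma)\,\dd t$. Other paths have infinite action. The paths of zero action are the solutions of $\dot\mu = \nabla_p\cH(\mu,0)$, which we call \textit{orbits}.

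\begin{theorem}[\cite{Kr}, after contraction over the fluxes] \label{theorem:path}
If $\mu_n(0)$ satisfies the large deviation principle with rate function $I_0$, then $\mu_n$ satisfies it on $D_{\cP}([0,T])$ with good rate function $I_0(\gamma(0)) + I(\gamma)$.
\end{theorem}

The theorem also holds along subsequences. This is clear for convergent deterministic initial conditions, and follows in general from the mixture theorem of \cite{DZ}.

\subsection{The quasi-potential and the recurrent set}

Let $V(x,y)$ be the infimum of the actions of paths from $x$ to $y$, of any duration. Moving mass $m$ across a bond at unit speed costs at most $C\int_0^m (1+|\log u|)\,\dd u$. By irreducibility, $V$ is therefore continuous. It vanishes on the diagonal, and
\[
\delta(x,y) = V(x,y) + V(y,x)
\]
is a pseudometric. The equivalence classes of Freidlin and Wentzell are the classes of the relation $\delta(x,y)=0$.

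Let $\cR$ be the closure of the set of points that belong to their own $\omega$-limit set. Every non-empty compact forward invariant set meets $\cR$. The compactness of the level sets of the action has two standard consequences:
\begin{enumerate}[(R1)]
\item the minimal action of a path of duration $T$ that avoids a given neighbourhood of $\cR$ tends to infinity with $T$;
\item if $\gamma : (-\infty,0] \to \cP$ has finite action, then its set of limit points at $-\infty$ is forward invariant, and so meets $\cR$.
\end{enumerate}

\section{Main results} \label{section:main}

\subsection{Failure of the stationary large deviation principle}

Let $\tau_n(A)$ be the first time at which $\mu_n$ is in $A$.

\begin{theorem} \label{theorem:counterexample}
There are $q$ and strictly positive rates $r(a,b,\cdot) \in C^\infty(\cP)$, $a \neq b$, with the following properties.
\begin{enumerate}[(a)]
\item The measures $\pi_n$ do not satisfy the large deviation principle, with any rate function.
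\item There are a non-empty open set $\cS$, a closed set $\cU$, an open set $\cU' \supseteq \cU$, infinite sets of integers $\cN_1,\cN_2$ and constants $c,C>0$ such that, uniformly over initial conditions in $\cS$,
\[
\lim_{n \in \cN_1} \PR\big[\tau_n(\cU) \leq n^C\big] = 1, \qquad \lim_{n \in \cN_2} \PR\big[\tau_n(\cU') \geq e^{cn}\big] = 1.
\]
\end{enumerate}
\end{theorem}

The rates depend neither on $n$ nor on time.

\begin{remark} \label{remark:diffusion}
The effect is not due to the lattice. We construct a $C^\infty$ vector field $F$ on $\bR^d$ such that $F(U)+U$ is bounded. The proof uses only the martingale estimates of Lemma \ref{lemma:noise}, and the fact that $|U| \leq n$ with probability at least $1-e^{-n}$, in stationarity or when starting from $\cS$. Both statements of the theorem thus also hold for the diffusion $\dd U = F(U)\,\dd t + n^{-1/2}\dd B$, which is the original setting of \cite{FW}.
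\end{remark}

\subsection{A criterion for the stationary large deviation principle}

Call $J : \cP \to \bR^+$ \textit{balanced} if $\min J = 0$,
\begin{equation} \label{eqn:representation}
J(y) = \min_{x \in \cR} \{J(x) + V(x,y)\} \qquad \text{for all } y,
\end{equation}
and, for every partition of $\cR$ into two non-empty compact sets $\cR_1,\cR_2$,
\begin{equation} \label{eqn:balance}
\min_{x \in \cR_1,\, y \in \cR_2} \{J(x) + V(x,y)\} = \min_{x \in \cR_2,\, y \in \cR_1} \{J(x) + V(x,y)\}.
\end{equation}

\begin{theorem} \label{theorem:criterion}
Suppose that $\cR$ has zero one-dimensional Hausdorff measure for the pseudometric $\delta$. Then there is exactly one balanced function $J$, and $\pi_n$ satisfies the large deviation principle with rate function $J$.
\end{theorem}

\begin{corollary} \label{corollary:low}
The stationary large deviation principle holds if $\cR$ meets only countably many equivalence classes. It also holds if the rates are $C^\infty$ and $q \leq 4$.
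\end{corollary}

\begin{remark}
For the rates of Theorem \ref{theorem:counterexample}, $(\cR,\delta)$ must have positive one-dimensional Hausdorff measure, although the Hamiltonian is $C^\infty$. The earlier examples of this phenomenon that we know of have finite smoothness \cite{Ma,FFR}. Our $q$ is large. We do not know the smallest possible value, nor what happens for analytic rates.
\end{remark}

\section{Large deviations via the balance of transitions} \label{section:balance}

\begin{lemma} \label{lemma:balanced}
If $\pi_n$ satisfies the large deviation principle along a subsequence, then the rate function $J$ is balanced.
\end{lemma}

\begin{proof}
Let $\mu_n$ be stationary and indexed by $\bR$. Theorem \ref{theorem:path} and the contraction principle give, for every $T$,
\[
J(y) = \min\{J(\gamma(0)) + I(\gamma) \,|\, \gamma : [0,T] \to \cP,\ \gamma(T) = y\}.
\]
Hence $J(y) \leq J(x) + V(x,y)$, and $J$ is finite and continuous. Concatenating minimizers yields a path on $(-\infty,0]$ that ends at $y$ and satisfies $J(y) = J(\gamma(-t)) + I(\gamma|_{[-t,0]})$ for all integers $t \geq 0$. Its shifts accumulate on orbits, so by (R2) and the continuity of $J$ and $V$ we obtain \eqref{eqn:representation}.

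Denote the two sides of \eqref{eqn:balance} by $B_{12}$ and $B_{21}$, and fix $\eps>0$. Choose disjoint closed neighbourhoods $G_i$ of $\cR_i$ such that $J(x)+V(x,y) \geq B_{21} - \eps$ on $G_2 \times G_1$. Let $\ell(t) \in \{1,2\}$ be the index of the set $G_i$ visited most recently at time $t$. By stationarity,
\[
\PR[\ell(0)=1,\ \ell(T)=2] = \PR[\ell(0)=2,\ \ell(T)=1].
\]
The left-hand side is at least $\PR[\mu_n(0) \in G_1,\ \mu_n(T) \in G_2]$. For a suitable $T$ this is at least $e^{-n(B_{12}+\eps)+o(n)}$.

On the event on the right, either $G_1 \cup G_2$ is not visited during $[-T',0]$, or a visit to $G_2$ is followed by a visit to $G_1$ within $[-T',T]$. By (R1), both possibilities have probability at most $e^{-n(B_{21}-\eps)+o(n)}$ if $T'$ is large. Thus $B_{21} \leq B_{12}+2\eps$. We conclude by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:criterion}]
As $\cP$ is compact, every subsequence has a further subsequence that satisfies a large deviation principle \cite[Theorem 3.7]{FK}. It remains to show that two balanced functions $J,J'$ agree.

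By \eqref{eqn:representation}, $u = J-J'$ satisfies $|u(x)-u(y)| \leq \delta(x,y)$ on $\cR$. So $u(\cR)$ is a compact Lebesgue null set. Suppose it is not a single point. Then there is $t \notin u(\cR)$ such that $\cR_1 = \cR \cap \{u<t\}$ and $\cR_2 = \cR \cap \{u>t\}$ are non-empty and compact. For this partition,
\[
B_{12}(J) < B_{12}(J') + t = B_{21}(J') + t < B_{21}(J),
\]
which contradicts \eqref{eqn:balance}. So $u$ is constant on $\cR$, and by \eqref{eqn:representation} on $\cP$. The constant is zero because both functions have minimum zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:low}]
The first claim is immediate. For the second we use \cite[Theorem 1.1]{FFR}: for a $C^\infty$ Tonelli Hamiltonian on a compact manifold of dimension at most three, the projected Aubry set has zero one-dimensional Hausdorff measure for $\tilde\delta(x,y) = h(x,y)+h(y,x)$, where $h$ is the Peierls barrier.

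By irreducibility, the global attractor of the orbits lies in the interior of $\cP$, and there $\cH$ is smooth, strictly convex and superlinear in $p$ modulo constants. Let $K$ be a compact neighbourhood of the attractor in the interior of $\cP$. Gluing $\cH$ to $|p|^2$ outside $K$ gives a Tonelli Hamiltonian on a torus of dimension $q-1$. It vanishes at $p=0$, so its critical value is $0$ and its projected Aubry set contains $\cR$. The attractor is asymptotically stable, so leaving $K$ from it costs at least some $c>0$. Hence $\delta(x,y) \leq \tilde\delta(x,y)$ for all $x,y \in \cR$ with $\tilde\delta(x,y)<c$, and Theorem \ref{theorem:criterion} applies.
\end{proof}

\section{Construction of the counterexample} \label{section:construction}

\subsection{From vector fields to jump rates}

Let $F$ be a smooth vector field on $\bR^d$ such that $F(U)+U$ is bounded. Put $q=d+1$, identify $\bR^d$ isometrically with $\{U \in \bR^q \,|\, \sum_a U_a = 0\}$, and let $\bar\mu$ be the uniform measure. For small $c_*>0$ the rates
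\begin{equation} \label{eqn:rates}
r(a,b,\mu) = \frac1q + c_* \big(F(U)+U\big)_b, \qquad U = \frac{\mu-\bar\mu}{c_*},
\end{equation}
are smooth and at least $1/(2q)$. The drift of $\mu_n(b)$ is $1/q + c_*(F(U)+U)_b - \mu(b) = c_* F(U)_b$. Therefore $U_n = (\mu_n-\bar\mu)/c_*$ has drift exactly $F$ and jumps of size $O(1/n)$. Some state always carries mass at least $1/q$, so the infinitesimal covariance of $U_n$ lies between $c/n$ and $C/n$ in every direction.

It remains to construct $F$. We write $\chi_R$ for a smooth radial function with values in $[0,1]$ that vanishes on $\{|\cdot| \leq R\}$ and equals one on $\{|\cdot| \geq R+1\}$.

\subsection{The track}

Let $D$ be a large integer, let $L$ be the smallest power of two above $200\sqrt{D}$, and put
\[
\lambda = L^2, \qquad M = 2^{D-2}, \qquad \eps = \lambda^{-C_*}.
\]
Here $C_* \geq 4$ is an absolute integer, fixed in the proof of Lemma \ref{lemma:accuracy}. Since $1/\eps$ grows only polynomially in $D$, we can fix $D$ such that
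\begin{equation} \label{eqn:M}
M \geq \eps^{-112}.
\end{equation}
Let $[j]$ be the largest power of $100$ not exceeding $j$, and set $\eps_j = \eps^{j+6[j]}$. Then
\begin{equation} \label{eqn:amplitudes}
\eps^{7j} \leq \eps_j \leq \eps^j, \qquad \eps_{j+1} \leq \eps\,\eps_j, \qquad \eps_{k+1} \leq \eps_k^6 \ \text{ if $k+1$ is a power of $100$.}
\end{equation}

List the points of $\{0,10\}^{D-1}$ as $v_0 = 0, v_1,\dots,v_{2M-1}$, such that consecutive points differ in one coordinate. We define a self-avoiding path in $10\bZ^D$. It arrives at the origin along the first axis. It then visits
\[
(0,v_0),\ (10,v_0),\ (10,v_1),\ (0,v_1),\ (0,v_2),\ (10,v_2),\ \dots,\ (10,v_{2M-2}).
\]
It continues to $(20,v_{2M-2})$, returns to $(20,0)$ one coordinate at a time, and leaves along the first axis.

Round the corners within distance $3$ of the vertices. This gives a smooth unit speed curve $\gamma$ with curvature at most $1$, which is the first axis outside $B(0,L/8)$. Let $\cC \subseteq \bZ^D$ consist of the $M$ midpoints $(5,v_{2i})$. Within distance $2$ of each of them, $\gamma$ is straight with direction $+e_1$.

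Let $\rho(\xi)$ be the distance from $\xi$ to $\gamma$, and let $s(\xi)$ be the arc length parameter of the nearest point. For $\rho \leq 1/4$, the gradient $\nabla s$ is a multiple of $\gamma'(s)$ with factor in $[4/5,4/3]$, and it is orthogonal to $\nabla\rho$. The balls $B(p,1/(3L))$, $p \in \cC$, are called \textit{cores}. On $[-L/2,L/2]^D$ define
\begin{equation} \label{eqn:g}
	g = \beta \cdot \big( \gamma'(s) - \chi_1(100\lambda\rho)\,\nabla\rho \big).
\end{equation}
The smooth function $\beta$ takes values in $[0,1]$. It vanishes on the balls $B(p,1/(4L))$ and for $\rho \geq 1/2$. It equals one on $\{\rho \leq 1/3\}$ outside the cores, and it depends only on $\rho$ near the faces of the cube. Then $g$ extends to a smooth $L\bZ^D$-periodic field with $|g| \leq 2$.

The field $g$ attracts to $\gamma$ and pushes along it, but stops in each core. The next term of $\sum_j \eps_j g(\lambda^j x)$ places a small copy of the whole track inside each core.

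\subsection{The clock}

Let $a_k = 2^{k^2}$ and $\alpha = \sum_{k \geq 2} 2^{-a_k}$. The clock $\theta \in \bT^2$ moves with velocity $(1,\alpha)$. Put $l_1 = (1,0)$, and for $k \geq 2$ put $l_k = (-\lfloor 2^{a_{k-1}}\alpha \rfloor, 2^{a_{k-1}})$. Let $\omega_k = l_k \cdot (1,\alpha)$ and $T_k = 1/\omega_k$. Then $\omega_1=1$, and $1 \leq 2^{a_k-a_{k-1}}\omega_k \leq 2$ for $k \geq 2$.

Choose a smooth $\psi : \bT \to [0,3]$ with support in $(1/2,1)$ and integral one. Let $\Phi : \bT \to [-1,1]$ satisfy $\Phi' = 1-\psi$. Define $\sigma_k : \bT^2 \to \bT$ recursively by
\[
\sigma_k = l_k \cdot \theta - \sum_{i<k} \frac{\omega_k}{\omega_i}\,\Phi(\sigma_i).
\]
By induction and a telescoping sum, the derivative of $\sigma_k$ along the rotation is
\begin{equation} \label{eqn:sigma}
\dot\sigma_k = \omega_k \prod_{i<k} \psi(\sigma_i).
\end{equation}
In time $t$, the phase $\sigma_k$ increases by $\omega_k t$ up to an error of at most one. A second induction shows that $\|\nabla\sigma_k\|_{C^m} \leq 2^{C_m a_{k-1}}$ for every $m$.

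A \textit{run} of program $k$ is a maximal time interval on which $\sigma_k \in [0,1/2]$ along the rotation. Its length lies between $1/2$ and $2T_k$. By \eqref{eqn:sigma}, the phases with index above $k$ stand still during such a run. A run of a program $i<k$ is either disjoint from it or contained in it. The maximal runs of the latter kind are its \textit{interruptions}, and there are at most $4T_k$ of them.

\subsection{The register}

Let $\Sigma = \{(u,u') \in \bC^2 \,|\, |u|=1,\ |u'| \leq 1\}$. The solenoid map $\mathsf{E}(u,u') = (u^2, u/2+u'/4)$ embeds $\Sigma$ into itself. Regard $\Sigma$ as a subset of $\bC^2 \times \{0\} \subseteq \bC^2 \times \bC^2 = \bR^8$. There $\mathsf{E}$ is isotopic to the inclusion: for $y \in \Sigma$, deform $(y,0)$ linearly to $(y,\mathsf{E}y)$, then to $(0,\mathsf{E}y)$, and rotate to $(\mathsf{E}y,0)$. The isotopy extension theorem \cite[Chapter 8]{Hi} gives a smooth time-dependent vector field on $\bR^8$ whose time-one map $\Psi$ equals $\mathsf{E}$ on $\Sigma$. It is supported in $B(0,R-3)$ for an absolute constant $R \geq 6$.

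For $x \in \bR$ put $\iota(x) = (e^{2\pi \mathrm{i} x/L},0) \in \Sigma$. Then $\Psi^{j\log_2\lambda}(\iota(x))$ has first coordinate $e^{2\pi \mathrm{i} \lambda^j x/L}$.

Each coordinate $x_i$ of the track variable $x \in \bR^D$ has a register $y^i \in \bR^8$. An \textit{instruction} is one of the following vector fields on a register, run for one unit of program time:
\begin{itemize}
\item \textit{contract}, $-(1-\chi_{R+3}(y))y$, and \textit{expand}, $(1-\chi_R(y))y$;
\item \textit{load}, $(1-\chi_R(y))\iota(x_i)$, and its negative, \textit{unload};
\item \textit{double}, the field generating $\Psi$, and its time reversal, \textit{undouble};
\item \textit{read}, the zero field.
\end{itemize}
We reparametrize time so that each instruction vanishes near its beginning and end. Let the absolute integer $C_0 \geq 1$ bound the time integral of the Lipschitz constant in $y$ of every instruction.

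Let $m_k = 4a_{k+1}$, $Q_k = m_k \log_2\lambda$ and $Q_k' = (C_0+1)(Q_k+1)$. \textit{Program $k$} is the following sequence of instructions.
\begin{enumerate}[(i)]
\item Contract $Q_k'$ times, and load.
\item Double $Q_k$ times. For every $j$ with $m_{k-1}<j\leq m_k$, insert a read after doubling number $j\log_2\lambda$. We say that \textit{level $j$} belongs to program $k$.
\item Undouble $Q_k$ times, unload, and expand $Q_k'$ times.
\end{enumerate}
A program thus shrinks the content of the register, computes on top of it, and restores it.

Give the instructions consecutive equal slots in $[0,1/2]$. This defines a smooth field $Y_k(\sigma,x_i,y^i)$, which executes program $k$ as $\sigma$ goes from $0$ to $1/2$ and vanishes on $[1/2,1]$. Let $\varphi_j \geq 0$ be a bump function of integral one, rescaled from a fixed one, in the slot where level $j$ is read. Put
\[
u_j(\theta) = T_k\, \dot\sigma_k\, \varphi_j(\sigma_k).
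\]
Program $k$ has $O(m_k) = 2^{o(a_k)}$ instructions. Therefore every $C^m$-norm of $\dot\sigma_k Y_k$ is at most $2^{-a_k+o(a_k)}$. As $j>4a_k$, every $C^m$-norm of $u_j$ is $2^{o(j)}$. In particular,
\begin{equation} \label{eqn:u}
	T_k \leq 2^{j/4}, \qquad \|u_j\|_{C^1} \leq C2^{j/4}, \qquad \Big| \int_{t}^{t'} u_j\,\dd\tau - (t'-t) \Big| \leq 2T_k,
\end{equation}
where the integral is taken along the rotation.

Finally, choose a smooth compactly supported $G : (\bR^8)^D \to \bR^D$ with $|G| \leq 2$ such that
\[
G(y) = g\Big(\tfrac{L}{2\pi}\arg y^1,\dots,\tfrac{L}{2\pi}\arg y^D\Big) \qquad \text{near } \Sigma^D.
\]
Here $\arg$ refers to the first complex coordinate.

\subsection{The timer and the complete vector field}

Choose integers $n_1<n_2<\dots$, with $n_1$ large, and put $\ell_i = (\log n_i)^{-2}$. We require that $n_{i+1} \geq (2n_i)^4$ and $\ell_{i+1} \leq \ell_i/10$. For odd $i$ we also require that $n_i = \eps_k^{-5}$, where $k+1$ is a power of $100$. Let $\cN_1$ and $\cN_2$ consist of the $n_i$ with odd and even index respectively. The functions
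\[
f(z) = \sum_{i \text{ odd}} n_i^{-1/4}\chi_1(2z/\ell_i), \qquad \phi(z) = \operatorname{sign}(z)\sum_{i \text{ even}} n_i^{-1/4}\chi_1(4z/\ell_i)
\]
are smooth and bounded on $\bR$. With $\ell = (\log n)^{-2}$ they satisfy
\begin{align}
	n \in \cN_1: &\qquad f \geq n^{-1/4} \text{ on } \{|z| \geq \ell\}, & |\phi| &\leq 1/n \text{ on } \{|z| \leq 2\ell\}, \label{eqn:on} \\
	n \in \cN_2: &\qquad |\phi| \geq n^{-1/4} \text{ on } \{|z| \geq \ell/2\}, & f &\leq 1/n \text{ on } \{|z| \leq \ell\}. \label{eqn:off}
\end{align}

On $\bR/20\bZ$ choose smooth functions $v,h,\vartheta$ with values in $[0,1]$. We take $v=0$ and $h=1$ on $[0,1]$, and $v=1$ and $h=0$ on $[2,19]$. We take $\vartheta$ supported in $(8,12)$ and equal to one on $[9,11]$.

Let $j_0$ be large, let $x_* = -0.4L\lambda^{-j_0}e_1$, and let $K$ satisfy $e^{-K} \leq 10^{-3}\lambda^{-j_0}$. The system is
\begin{equation} \label{eqn:system}
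\begin{aligned}
	\dot\theta &= (1,\alpha), \\
	\dot y^i &= \sum_{k \geq 1} \dot\sigma_k\, Y_k(\sigma_k,x_i,y^i) - \chi_{R+1}(y^i)\,y^i, \\
	\dot x &= \sum_{j \geq j_0} \eps_j u_j(\theta) G(y) - K\vartheta(\kappa)(1-\chi_3(x))(x-x_*) - \chi_1(x)\,x, \\
	\dot z &= -\phi(z) - \chi_1(z)\,z, \\
	\dot\kappa &= v(\kappa) - f(z)h(\kappa).
\end{aligned}
\end{equation}
By the bounds above, both series converge in $C^\infty$.

We represent each of the angles $\theta_1,\theta_2,\kappa$ by a point $\zeta \in \bR^2$. Its radial drift is smooth, points outward for $0<|\zeta|<1$ and inward for $|\zeta|>1$, and equals $-\zeta$ far away. All terms that involve angles, including the rotations of the $\zeta$ themselves, are multiplied by a cut-off. This cut-off equals one if all three radii lie in $[1/4,2]$, and vanishes if one of them is near $0$ or large.

The result is a smooth field $F$ on $\bR^d$, $d = 9D+7$, such that $F(U)+U$ is bounded. For $0<t\leq 1$ let
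\[
\cK_t = \big\{ |x| \leq 2+t,\ |z| \leq 2+t,\ |y^i| \leq R+2+t \text{ for all } i,\ \big||\zeta|-1\big| \leq t/2 \text{ for all three } \zeta \big\}.
\]
We take the rates \eqref{eqn:rates}, with $c_*$ so small that $\cK_1$ corresponds to a subset of the interior of $\cP$.

\section{Verification of the counterexample} \label{section:verification}

\subsection{The noise}

Let $N$ be the vector of the Dynkin martingales of the coordinates of $U_n$ and of the three angles. While $U_n \notin \cK_1$, we let the angular components copy the increments of the first component. Each component has jumps $O(1/n)$, and its predictable quadratic variation grows at a rate in $[c/n,C/n]$. As long as $U_n \in \cK_1$, the variables follow \eqref{eqn:system} up to the increments of $N$ and an additional drift of size at most $C/n$. With $C$ also bounding $n$ times the jumps, put
\[
\nu_i = C/n + \sup_{t,t' \in [i,i+1]} |N(t)-N(t')|.
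\]
An interval is \textit{$\eta$-quiet} if $\nu_i \leq \eta$ for all $[i,i+1]$ that meet it.

\begin{lemma} \label{lemma:noise}
The following estimates hold for large $n$, uniformly in the initial state.
\begin{enumerate}[(a)]
\item $\PR[\sup_{t \leq T}|N(t)-N(0)| \geq u] \leq Ce^{-cnu^2/T}$ for $0<u\leq T$.
\item For every $A$ there is $c_A>0$ such that, for $T \geq 1$, each component of $N(T)-N(0)$ exceeds $A\sqrt{T/n}$ with probability at least $c_A$.
\item $\PR[\sum_{i \leq n^3+1} (\nu_i \wedge 1)^8 \geq u] \leq Ce^{-cun}$ for $u>0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{appendix:noise}. Sections \ref{section:accuracy} and \ref{section:passages} are deterministic: they use only the equations and the numbers $\nu_i$.

\subsection{Accuracy of the register} \label{section:accuracy}

Level $j$ is \textit{idle} at time $t$ if $u_j(\theta(t))G(y(t)) = 0$. It is \textit{accurate} at time $t$ if $u_j(\theta(t)) = 0$ or
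\[
G(y(t)) = g(\lambda^j x(t) + b) \qquad \text{for some } |b| \leq 2^{-j/2}.
\]

\begin{lemma} \label{lemma:accuracy}
Let $j$ be large and $\eta = \eps^{j/2}$. Suppose that $[t-2^j,t]$ is $\eta$-quiet, and that on this interval $U_n \in \cK_1$ and the right-hand side for $x$ in \eqref{eqn:system} is bounded by $\eta$. Then level $j$ is accurate at time $t$.
\end{lemma}

\begin{proof}
Suppose that $u_j(\theta(t))>0$, and let level $j$ belong to program $k$. Put $\hat\theta(\tau) = \theta(t) + (\tau-t)(1,\alpha)$ and $\hat x = x(t)$. On $[t-2T_k,t]$ we have $|\theta-\hat\theta| + |x-\hat x| \leq CT_k\eta$. The register equation is Lipschitz in $(\theta,x)$. So each register $y = y^i$ solves it with $(\hat\theta,\hat x)$ in place of $(\theta,x)$, up to an additive perturbation whose oscillation per unit time is at most $\eta' = CT_k\eta$. From now on, runs refer to $\hat\theta$. The current run of program $k$ began after $t-2T_k$, and the later programs stand still during it.

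\textit{Step 1: completed runs almost restore the register.} Put $\Delta_0=0$ and
\[
\Delta_m = C\lambda^{C_1 m_m} T_m(\eta' + \Delta_{m-1}), \qquad 1 \leq m<k,
\]
where $C_1$ is a large absolute constant and $m_m$ is the number $m_k$ for $k=m$. We have $T_m \leq 2^{m_m}$ and $\sum_{m<k} m_m \leq 2m_{k-1} < 2j$. Hence
\begin{equation} \label{eqn:Delta}
	\lambda^{C_1 j}\, T_k(\eta' + \Delta_{k-1}) \leq C^k\lambda^{C_2 j}\eta
\end{equation}
for an absolute integer $C_2 \geq 1$. We fix $C_* = 2C_2+2$. The right-hand side of \eqref{eqn:Delta} is then $C^k\lambda^{-j}$, which is at most $2^{-j}$ for large $j$. In particular, all errors below are smaller than $1/k$.

Consider a completed run of a program $m<k$ inside the current run, which takes the register from $y_{\rm in}$ to $y_{\rm out}$. We claim that
\begin{equation} \label{eqn:restore}
	|y_{\rm out}| \leq |y_{\rm in}| + \Delta_m, \qquad \text{and} \qquad |y_{\rm out}-y_{\rm in}| \leq \Delta_m \ \text{ if } |y_{\rm in}| \leq R - m/k.
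\end{equation}
We use induction on $m$, and regard the interruptions of the run as jumps that satisfy \eqref{eqn:restore} with smaller indices. These jumps and the perturbation add up to at most $\Delta' = CT_m(\eta'+\Delta_{m-1})$. The instructions amplify errors by at most $e^{C_0}$ each, so by at most $\lambda^{C_1 m_m}$ in total.

The term $-\chi_{R+1}(y)y$ can only decrease $|y|$, and $|y| \leq R+3$. The first part of the induction hypothesis therefore gives
\begin{equation} \label{eqn:clean}
	|y| \leq e^{-Q_m'}|y_{\rm in}| + \Delta' \qquad \text{after the contractions.}
\end{equation}
Without errors, the instructions from the load to the unload stay in $B(0,R-2)$ and compose to the identity. By Gronwall's inequality and the second part of the induction hypothesis, they return the register to its position up to the amplified error. Each expansion multiplies $|y|$ by at most $e$. This proves the first claim.

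If $|y_{\rm in}| \leq R-m/k$, then the whole unperturbed program stays in the closed ball of radius $R-m/k$ and returns $y_{\rm in}$. As long as the error is below $1/k$, the true register stays within radius $R-(m-1)/k$, where the second part of the induction hypothesis applies. Gronwall's inequality gives the second claim.

\textit{Step 2: the current run.} The bound \eqref{eqn:clean} also holds for $m=k$. Between the end of the contractions and time $t$, the register is changed by one load and $j\log_2\lambda \leq Q_k$ doublings. Thus
\[
\big| y(t) - \Psi^{j\log_2\lambda}(\iota(\hat x_i)) \big| \leq e^{C_0(j\log_2\lambda+1)}\big[ (R+3)e^{-Q_k'} + CT_k(\eta'+\Delta_{k-1}) \big] \leq C2^{-j},
\]
by the choice of $Q_k'$ and \eqref{eqn:Delta}. The lemma follows from the definition of $G$.
\end{proof}

\subsection{Passages through the track} \label{section:passages}

\begin{definition}
Let $j \geq j_0$ and $o \in L\bZ^D$, and write $\xi = \lambda^j x - o$. An interval $I=[t_0,t_1)$ on which $U_n \in \cK_1$ and $\kappa \notin (8,12)$ is a \textit{passage of level $j$} if the following hold.
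\begin{enumerate}[(P1)]
\item $|\xi(t_0) + 0.4Le_1| \leq 1/10$, and $\xi_1<0.4L$ on $I$.
\item If $j=j_0$, then $o=0$. If $j>j_0$, then $o/\lambda \in \cC + L\bZ^D$, level $j-1$ is accurate on $I$, and all levels below $j-1$ are idle on $I$.
\end{enumerate}
The passage is \textit{complete} if $\xi_1(t_1) \geq 0.4L$. It is \textit{quiet} if it is $\eps_j^2$-quiet.
\end{definition}

\begin{lemma} \label{lemma:passage}
If $j_0$ is large enough, every quiet passage $I$ of level $j$ contains $m \leq M$ disjoint passages $I_1,\dots,I_m$ of level $j+1$ with the following properties.
\begin{enumerate}[(a)]
\item If $\xi_1(t_1) \geq L/4$, then $|I| \geq 2^j$ and $m=M$, and all $I_l$ are complete and have length at least one.
\item The set $I \setminus \bigcup_l I_l$ has measure at most $C/\eps_j$.
\item On each $I_l$ we have $|x|<1$, and the levels up to $j$ contribute a non-negative amount to the drift of $x_1$.
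\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=2^j$ and $c_j = \lambda^j\eps_j$. The symbol $o(1)$ refers to $j \to \infty$. We argue up to the first time at which $|x| \geq 1$. Step 2 shows that there is no such time in $I$.

\textit{Step 1: the averaged equation.} By (P2) and \eqref{eqn:u}, the right-hand side for $x$ is at most $C(2\eps)^{j-1} \leq \eps^{j/2}$ on $I$. So $\xi$ moves by $o(1)$ in time $2W$. By Lemma \ref{lemma:accuracy}, level $j$ is accurate from time $t_0+W$ on. For $t \geq t_0+2W$ put
\[
\bar\xi(t) = \frac1W \int_{t-W}^t \xi(\tau)\,\dd\tau = \xi(t) + o(1).
\]
During a time $W$, the clock deviates from a rotation by at most $CW\eps_j^2$. By \eqref{eqn:u}, the average of $u_j(\theta)$ over $[t-W,t]$ is $1+o(1)$. For $i>j$, the average of $u_i(\theta)$ is at most $2 \cdot 2^{(i-j)/4}$. So the levels above $j$ contribute at most $10\eps\, c_j$ to the derivative of $\bar\xi$, and the noise contributes $o(1)c_j$. We obtain
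\begin{equation} \label{eqn:averaged}
	\frac{\dd}{\dd t}\bar\xi = c_j\big(g(\bar\xi) + b(t)\big) + \Pi(t), \qquad |b(t)| \leq \frac{1}{100}.
\end{equation}
The term $\Pi$ comes from level $j-1$. By (P2), it is a non-negative combination of vectors $g(p+\tilde\xi/\lambda)$, where $p \in \cC$ and $\tilde\xi = \bar\xi + o(1)$.

\textit{Step 2: motion along the curve.} Suppose that $\rho(\bar\xi) \leq 1/4$ and $|\bar\xi_1| \leq L/2$. Since $\lambda=L^2$, the vectors $g(p+\tilde\xi/\lambda)$ vanish if $|\bar\xi| \leq L/4-1$. Otherwise $\gamma$ is the first axis near $\bar\xi$. Writing $\tilde\xi = (\tilde\xi_1,\tilde v)$, we see from \eqref{eqn:g} that these vectors are non-negative multiples of
\[
e_1 - \chi_1(100|\tilde v|)\,\tilde v/|\tilde v|.
\]
In both cases $\Pi \cdot \nabla s \geq 0$ and $\Pi \cdot \nabla\rho \leq 0$ at $\bar\xi$. Outside the cores, \eqref{eqn:averaged} therefore gives
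\begin{equation} \label{eqn:monotone}
	\frac{\dd}{\dd t} s(\bar\xi) \geq \frac{c_j}{2}, \qquad \text{and} \qquad \frac{\dd}{\dd t}\rho(\bar\xi) \leq -\frac{c_j}{2} \ \text{ if } \rho(\bar\xi) \geq \frac{1}{50\lambda}.
\end{equation}
Initially $\rho(\bar\xi) \leq 1/10+o(1)$, and the cores lie in $\{\rho<1/4\}$. So $\rho(\bar\xi) \leq 1/4$ and $|\bar\xi_1| \leq L/2$ hold throughout $I$. In particular $|x|<1$.

\textit{Step 3: the passages of the next level.} Let $p \in \cC$ and $s_p = s(p)$. On the stretch $s_p-2 \leq s \leq s_p-1$ we have $\Pi=0$, so $s$ grows at speed at most $3c_j/2$. Crossing this stretch takes time at least $2/(3c_j)$. By \eqref{eqn:monotone}, $\rho(\bar\xi) \leq 1/(50\lambda)$ when $s(\bar\xi)$ first reaches $s_p - 0.4/L$.

At that time $\xi' = \lambda(\xi-p)$ satisfies (P1). We start a passage of level $j+1$ there, with centre $\lambda(o+p)$, and end it when $\xi'_1 \geq 0.4L$ or when $I$ ends. By \eqref{eqn:monotone}, $|s(\bar\xi)-s_p| \leq 1$ during this time. There level $j$ is accurate, and level $j-1$ is idle because $|\bar\xi| \leq L/8+1$. This proves (P2). It also proves (c), since $g_1 = \beta \geq 0$ on the straight part of the tube.

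When this passage is complete, $\bar\xi$ is beyond the core, and by \eqref{eqn:monotone} it does not come back. So the passages are disjoint. Outside them and after time $t_0+2W$, the function $s(\bar\xi)$ grows at speed at least $c_j/2$, which gives (b). To reach $\xi_1 \geq L/4$, the path has to pass all $M$ cores. The bounds on the lengths in (a) hold because $\xi$ moves by only $o(1)$ in time $2W$.
\end{proof}

We fix $j_0$ so large that Lemma \ref{lemma:passage} holds and that $\sum_{j \geq j_0} \eps_j u_j |G| \leq 10^{-3}\lambda^{-j_0}$.

\begin{proposition} \label{proposition:slow}
Let $I=[t_0,t_1)$ be a passage of level $j_0$ with $\xi_1(t_1) \geq L/4$. Then
\[
\sum_{i \,:\, [i,i+1] \cap I \neq \emptyset} (\nu_i \wedge 1)^8 \geq \frac13 M^{-j_0}.
\]
\end{proposition}

\begin{proof}
By \eqref{eqn:M} and \eqref{eqn:amplitudes} we have $(\eps_j^2)^8 \geq M^{-j}$. This settles the case that $I$ is not quiet.

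Otherwise, build a tree with root $I$, in which every quiet passage has as children the $M$ complete passages of Lemma \ref{lemma:passage}(a). A quiet passage of level $j$ in this tree has length at least $2^j$, so the tree is finite. Its leaves are not quiet, and their levels satisfy $\sum_{\text{leaves}} M^{-j} = M^{-j_0}$. A leaf of level $j$ meets an interval $[i,i+1]$ with $(\nu_i \wedge 1)^8 \geq M^{-j}$. The leaves are disjoint and have length at least one, so each $[i,i+1]$ meets at most three of them.
\end{proof}

\begin{proposition} \label{proposition:fast}
There are constants $A$ and $C_3$ such that the following holds for large $n \in \cN_1$. Let $I$ be an $n^{-2/5}$-quiet passage of level $j_0$. Suppose that each subinterval of length $n^2$ contains an interval of length $n$ over which the $x_1$-component of $N$ increases by at least $A$. Then $|I|<n^{C_3}$.
\end{proposition}

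\begin{proof}
Write $n = \eps_k^{-5}$, so that $n^{-2/5} = \eps_k^2$ and $\eps_{k+1} \leq \eps_k^6$. All passages of level at most $k$ inside $I$ are quiet. Apply Lemma \ref{lemma:passage} repeatedly, and consider one of the resulting passages of level $k+1$.

On this passage $x_1$ varies by less than $2$. The levels up to $k$ do not decrease $x_1$. The higher levels have total drift at most $C2^k\eps_{k+1} = o(1/n)$. Over a time $n$, the increment of $x_1$ is thus at least the increment of its martingale minus a constant. For large $A$, the passage must therefore be shorter than $n^2$.

By Lemma \ref{lemma:passage}(b), we get $|I| \leq M^{k+1}(n^2+Ck/\eps_k)$. Since $n \geq \eps^{-5k}$, this is bounded by a fixed power of $n$.
\end{proof}

\subsection{Confinement and the timer}

\begin{lemma} \label{lemma:confinement}
There is $\nu_*>0$ such that the following hold for large $n$.
\begin{enumerate}[(a)]
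\item If $U_n(0) \in \cK_{1/2}$ and $[0,T]$ is $\nu_*$-quiet, then $U_n \in \cK_1$ on $[0,T]$.
\item If $|U_n(0)| \leq n$, then $U_n \in \cK_{1/4}$ on $[n^3/2,n^3+1]$ with probability at least $1-e^{-cn}$.
\item Consider a $\nu_*$-quiet interval on which $U_n \in \cK_1$. While $\kappa \in [2,19]$, it moves at unit speed, up to an error of $1/100$ per unit time. If $\kappa$ goes from $7$ through $(8,12)$, then $|x-x_*| \leq \lambda^{-j_0}/20$ from its last exit from $(8,12)$ until it reaches $17$.
\end{enumerate}
\end{lemma}

\begin{proof}
The drifts of $|x|$, $|z|$ and $|y^i|$ are at most $-1$ above $2$, $2$ and $R+2$ respectively. The radius of each $\zeta$ is attracted to one, except from the origin. This gives (a).

On $\{|\zeta| \leq 3/4\}$ the generator applied to $|\zeta|^2$ is at least $c/n$. So each $\zeta$ leaves this disc in expected time at most $Cn$. By the Markov property, it does so before time $n^3/4$ except with probability $e^{-cn}$. By Lemma \ref{lemma:noise}(a), the interval $[0,n^3+1]$ is $\nu_*$-quiet except with probability $e^{-cn}$. This gives (b).

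The first part of (c) holds because $v=1$ and $h=0$ on $[2,19]$. In particular, $\kappa$ spends at least one unit of time in $[9,11]$, which contracts $x-x_*$ by a factor $e^{-K}$. The term $-\chi_1(x)x$ does not increase $|x-x_*|$. During the at most $11$ time units involved, the track moves $x$ by at most $0.011\lambda^{-j_0}$, and the noise moves it by at most $C\nu_*$.
\end{proof}

\begin{lemma} \label{lemma:timer}
Let $n$ be large.
\begin{enumerate}[(a)]
\item Let $n \in \cN_2$. With probability at least $1-e^{-cn}$, either $U_n$ is outside $\cK_1$ at some time in $[n^3/2,n^3]$, or $\kappa$ makes two full turns in the positive direction during that interval.
\item Let $n \in \cN_1$, $U_n(0) \in \cK_{1/2}$ and $\kappa(0) \in (13.5,16.5)$. Then, with probability $1-o(1)$, the lift of $\kappa$ stays in $[13,21]$ until time $n^{C_3}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell = (\log n)^{-2}$.

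(a) Divide the interval into blocks of length $2n$. Call a block good if it is $n^{-2/5}$-quiet and the $\kappa$-component of $N$ increases by at least $A'$ over its second half. By Lemma \ref{lemma:noise}(a) and (b), each block is good with conditional probability at least $c_{A'}/2$. So some block is good, except with probability $e^{-cn}$.

Suppose that $U_n \in \cK_1$ on a good block. By \eqref{eqn:off}, $z$ enters $[-\ell,\ell]$ within time $Cn^{1/4}$ and stays there until the end of the block. On the second half, the drift of $\kappa$ is therefore at least $-C/n$. So $\kappa$ increases by at least $A'-C$, which exceeds $40$ for large $A'$.

(b) By Lemma \ref{lemma:noise} and a union bound, the following events hold up to time $n^{C_3}+1$ with probability $1-o(1)$:
\begin{itemize}
\item the whole interval is $\nu_*$-quiet, so that $U_n \in \cK_1$;
\item $N$ oscillates by at most $n^{-1/5}$ on intervals of length $\sqrt n$, and by at most $1/4$ on intervals of length $n\ell$;
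\item each interval of length $n\ell/2$ contains an interval of length $n\ell^2$ over which the $z$-component of $N$ increases by at least $5\ell$.
\end{itemize}
For the last event, note that $c/\ell = c\log^2 n$ successive attempts all fail with probability smaller than any power of $n$.

By \eqref{eqn:on}, the drift of $z$ is $O(1/n)$ on $[-2\ell,2\ell]$. So each interval of length $n\ell/2$ contains a time at which $|z| \geq 2\ell$, and then $|z| \geq \ell$ during the next $\sqrt n$ time units. Using \eqref{eqn:on} again, the integral of $f(z)$ over each interval of length $n\ell$ is at least $n^{1/4}$.

By Lemma \ref{lemma:confinement}(c), $\kappa$ does not fall below $13$. Suppose that it first reaches $21$ at time $t_1$, and let $t_0$ be the last earlier time with $\kappa \leq 20$. On $(t_0,t_1)$ its drift is $-f(z)+O(1/n)$. If $t_1-t_0 \leq n\ell$, then $\kappa$ increases by at most $1/4+o(1)$ on this interval. Otherwise it decreases by at least $n^{1/4}-1$ on $[t_1-n\ell,t_1]$. Both are impossible.
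\end{proof}

\subsection{Proof of Theorem \ref{theorem:counterexample}}

We identify $\cP$ with the state space of $U_n$, and define
\begin{align*}
	\cS_0 &= \{U \in \cK_{1/4} \,|\, \kappa \in [14,16],\ |x-x_*| \leq \lambda^{-j_0}/20\}, \\
	\cS &= \{U \in \operatorname{int}\cK_{1/2} \,|\, \kappa \in (13.5,16.5),\ |x-x_*| < \lambda^{-j_0}/10\}, \\
	\cU &= \{U \in \cK_1 \,|\, \kappa \notin (7,13),\ \lambda^{j_0}x_1 \geq L/3\}, \\
	\cU' &= \{U \,|\, \kappa \text{ is defined},\ \kappa \notin [7.5,12.5],\ \lambda^{j_0}x_1 > L/4\}.
\end{align*}
The sets $\cS_0$ and $\cU$ are closed. They are contained in the open sets $\cS$ and $\cU'$ respectively.

\textit{Step 1: $n \in \cN_2$.} Start from any state. By Lemmas \ref{lemma:noise}, \ref{lemma:confinement}(b) and \ref{lemma:timer}(a), the following hold with probability at least $1-e^{-cn}$:
\begin{itemize}
\item $[0,n^3+1]$ is $\nu_*$-quiet, and $\sum_{i \leq n^3+1}(\nu_i \wedge 1)^8 < M^{-j_0}/3$;
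\item $U_n \in \cK_{1/4}$ on $[n^3/2,n^3+1]$, and $\kappa$ makes two turns during $[n^3/2,n^3]$.
\end{itemize}
On this event $\kappa$ goes from $7$ to $17$ at least once. By Lemma \ref{lemma:confinement}(c), $U_n$ then spends at least one unit of time in $\cS_0$.

We claim that on the same event $U_n$ avoids $\cU'$ during $[n^3,n^3+1]$. Suppose that $U_n(t) \in \cU'$ for such a $t$, and let $t_0$ be the last exit of $\kappa$ from $(8,12)$ before $t$. By Lemma \ref{lemma:confinement}(c), this exit ends a crossing that began at $7$, and $|x(t_0)-x_*| \leq \lambda^{-j_0}/20$. So a passage of level $j_0$ starts at $t_0$ and reaches $\xi_1 \geq L/4$ by time $t$. This contradicts Proposition \ref{proposition:slow}.

Starting from $\pi_n$, we conclude that
\begin{equation} \label{eqn:even}
	\pi_n(\cS_0) \geq cn^{-3}, \qquad \pi_n(\cU') \leq e^{-cn} \qquad \text{for large } n \in \cN_2.
\end{equation}

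Now start in $\cS$. The first of the two events above suffices to exclude a visit to $\cU'$ before time $n^3+1$. Indeed, $U_n$ stays in $\cK_1$ by Lemma \ref{lemma:confinement}(a), and if $\kappa$ has not yet visited $(8,12)$ we take $t_0=0$. For later times we use the Markov property. Thus every unit interval contains a visit to $\cU'$ with probability at most $e^{-cn}$. Summing over $e^{cn/2}$ intervals gives the second limit in (b).

\textit{Step 2: $n \in \cN_1$.} Start in $\cS$. With probability $1-o(1)$, the conclusion of Lemma \ref{lemma:timer}(b) holds and $U_n$ stays in $\cK_1$. By Lemma \ref{lemma:noise}(a) and (b), with probability $1-o(1)$ the noise also satisfies the hypotheses of Proposition \ref{proposition:fast} on $[0,n^{C_3}+1]$. The passage of level $j_0$ that starts at time $0$ is then completed before time $n^{C_3}$. During the next unit of time, $\lambda^{j_0}x_1$ stays above $L/3$, so $U_n \in \cU$. This proves the first limit in (b). Starting from $\pi_n$, it also gives
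\begin{equation} \label{eqn:odd}
	\pi_n(\cU) \geq \frac{\pi_n(\cS)}{2(n^{C_3}+1)} \qquad \text{for large } n \in \cN_1.
\end{equation}

\textit{Step 3: conclusion.} Suppose that $\pi_n$ satisfies the large deviation principle with rate function $J$. By \eqref{eqn:even}, the upper bound for $\cS_0$ gives $\inf_{\cS_0} J = 0$, and the lower bound for $\cU'$ gives $\inf_{\cU'} J \geq c$. As $\cS_0 \subseteq \cS$ and $\cU \subseteq \cU'$, it follows that
\[
\pi_n(\cS) \geq e^{-o(n)}, \qquad \pi_n(\cU) \leq e^{-cn+o(n)}
\]
along the full sequence. This contradicts \eqref{eqn:odd} and proves (a). \qed

\appendix

\section{Martingale estimates, auxiliary arguments} \label{appendix:noise}

\begin{proof}[Proof of Lemma \ref{lemma:noise}]
Part (a) is Freedman's inequality \cite{Fr} for martingales with jumps at most $C/n$ and predictable quadratic variation at most $CT/n$.

For (b), divide $[0,T]$ into $m$ equal blocks and put $\varsigma^2 = T/(mn)$. Given the past, the increment of a component over a block has mean zero and variance at least $c\varsigma^2$. For large $n$ we have $\varsigma \geq 1/n$, so by Burkholder's inequality its fourth moment is at most $C\varsigma^4$. By H\"older's inequality, its positive part has mean at least $c\varsigma$. By the Paley--Zygmund inequality, it exceeds $c'\varsigma$ with probability at least $c'$, for a constant $c'>0$ that does not depend on $m$. With probability at least $(c')^m$ this happens in all blocks, and the total increment is then at least $c'\sqrt{mT/n}$. Choose $m \geq (A/c')^2$.

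For (c), put $X_i = \nu_i \wedge 1$. By (a), $\PR[X_i \geq u] \leq Ce^{-cnu^2}$, conditionally on the past up to time $i$. Since $X_i^8 \leq X_i^2$, for small $c'>0$ we have, again conditionally,
\[
\bE\big[e^{c'nX_i^8}\big] \leq 1 + c'n\,\bE\big[X_i^8 e^{c'nX_i^2}\big] \leq 1 + Cn^{-3}.
\]
The expectation of $\exp\{c'n\sum_{i \leq n^3+1} X_i^8\}$ is therefore bounded, and Markov's inequality gives the claim.
\end{proof}

\end{document}
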